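\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cZ{{\mathcal Z}}
\def\rH{{\mathrm H}}
\def\Bl{\mathrm{Bl}}
\def\CH{\mathrm{CH}}
\def\Pic{\mathrm{Pic}}
\def\PGL{\mathrm{PGL}}
\def\pr{\mathrm{pr}}

\title[Theta curves and invariant lines]{Theta curves and invariant lines on intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group act on a smooth complete intersection of two quadrics in $\bP^5$. Hassett and Tschinkel proved that the action is birational to an action on $\bP^3$ exactly when it preserves a line. We deduce this from the classical geometry of lines, one cup-product computation, and a parity argument. The proof uses neither the Torelli theorem nor the theory of intermediate Jacobians and their torsors.
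\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $k$ be an algebraically closed field of characteristic zero, $X$ the threefold cut out by two quadrics meeting transversally in $\bP^5_k$, and $G$ a finite group acting on $X$. If $G$ preserves a line of $X$, then projection from that line is an equivariant birational map to $\bP^3$. Hassett and Tschinkel \cite[Th.~24]{HTodd} proved the converse: if $X$ is $G$-birational to $\bP^3$, with $G$ acting through $\PGL_4$, then $G$ preserves a line. We give a simpler proof of this result, stated below as Theorem~\ref{thm:main}.

The original proof twists $X$ over the function field of a curve. It combines monodromy results from \cite{GLLM} with the analogous rationality criterion over nonclosed fields \cite{HTquad,HTcycle,BW}. Scavia \cite{Scavia} and Ciurca--Tanimoto--Tschinkel \cite{CTT} avoid twisting by making the proof of that criterion equivariant. Scavia's version, the shortest we know, rests on:
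\begin{itemize}
\item the group scheme of codimension-two cycles and its principally polarized identity component, the intermediate Jacobian;
\item unique decomposition of principally polarized abelian varieties;
\item the precise form of the Torelli theorem for curves;
\item the description of the torsors of lines and of conics in \cite[Th.~4.5]{BW}, which includes Wang's relation \cite{Wang} between them.
\end{itemize}

We use none of these. We work on the abelian surface $F$ of lines on $X$, sending a curve in $X$ to the divisor class of the lines that meet it. The centers blown up to resolve a birational map $\bP^3\dashrightarrow X$ are thereby mapped to $\Pic(F)$. The homology class of their image is the same for all birational maps, so it can be read off from projection from a line. This forces every center but one to be contracted, and the remaining one to map onto a theta divisor. By parity, $F$ then contains a fixed point or an invariant theta divisor. In the second case we still get an invariant line, because the theta divisors on $F$ are themselves parametrized by the lines of $X$.

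Several ideas come from earlier work. Incidence divisors on surfaces of lines are classical \cite{CG,Reid,GH}. The cup-product computation is that of Clemens and Griffiths \cite[\S 3]{CG}; its formulation through curves of minimal class goes back to Matsusaka's criterion \cite{Matsusaka} and is used by Voisin \cite{VoisinCH}. Following cycles of nonzero degree through a resolution is the idea of \cite{HTcycle,BW}. Over nonclosed fields, curves of odd degree are shown to produce lines in \cite{HTquad} and its appendix by Colliot-Th\'el\`ene. Since $\Pic^0(F)$ is isomorphic to the intermediate Jacobian, the underlying obstruction is the known one. Our contribution is the direct passage from the image of the centers to a line, with no need to identify the curve blown up or to compare torsors.

Section~\ref{sect:lines} treats incidence divisors and gives a criterion for the existence of an invariant line. In Section~\ref{sect:centers}, where the group plays no role, we compute the image of the centers. The theorem is proved in Section~\ref{sect:application}.

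\section{Lines and incidence divisors}
\label{sect:lines}

In this section and the next, $k=\bC$ and (co)homology has integer coefficients.

\subsection{Classical facts}

Let $h$ be the hyperplane class of $X$. By the Lefschetz theorem, $\Pic(X)=\bZ h$ and the homology class of a one-cycle is determined by its degree. In particular, automorphisms of $X$ extend to $\bP^5$. Write $F$ for the variety of lines on $X$ and
$$
F \stackrel{p}{\longleftarrow} U=\{(m,x): x\in m\} \stackrel{q}{\longrightarrow} X
$$
for the universal line. We use three standard facts; see \cite[Ch.~6, \S\S 3--4]{GH}, as well as \cite[Th.~4.8]{Reid} for the first and \cite[\S 4]{BW} for the third.
\begin{itemize}
\item[(L1)] As a variety, $F$ is isomorphic to an abelian surface.
\item[(L2)] Four lines pass through a general point: $q$ is finite \'etale of degree four over a dense open subset $X^\circ\subset X$.
\item[(L3)] Projection from a line $\ell\subset X$ realizes $\Bl_\ell(X)$ as the blowup of $\bP^3$ along a smooth connected curve $B_\ell$ of genus two. For general $\ell$, the fibers over $B_\ell$ are the proper transforms of the lines in
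$$
W_\ell=\{m\in F: m\neq \ell,\ m\cap \ell\neq\emptyset\},
$$
and $m\mapsto \operatorname{span}(\ell,m)$ is an isomorphism $W_\ell\simeq B_\ell$.
\end{itemize}
From now on, a \emph{general} line is one that satisfies the last assertion and meets $X^\circ$.

Let $\theta\in \rH^2(F)$ be the class of $W_\ell$, for $\ell$ general, and $\Pic^n(F)$ the component of the Picard scheme where $c_1=n\theta$. Adjunction gives $\theta^2=2$. Hence $W_\ell$ is ample, and $h^0(\cO_F(W_\ell))=1$ by Riemann--Roch. Ample line bundles with the same Chern class on an abelian variety are translates of each other. Therefore:
\begin{itemize}
\item[($*$)] Every effective divisor of class $\theta$ on $F$ is a translate of $W_\ell$. It is reduced and irreducible, and is the only member of its linear system.
\end{itemize}

\subsection{The incidence homomorphism}

Consider the $G$-equivariant homomorphism
$$
\Phi=p_*q^*:\CH_1(X)\longrightarrow \Pic(F).
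$$
It takes families of cycles to morphisms: if $T$ is smooth and projective and $\cZ\in \CH^2(T\times X)$, then $t\mapsto \Phi(\cZ_t)$ is the morphism classifying the line bundle $(1\times p)_*(1\times q)^*\cZ$ on $T\times F$.

\begin{prop}
\label{prop:incidence}
The homomorphism $\Phi$ sends cycles of degree $n$ to $\Pic^n(F)$, and
$$
\phi: F\longrightarrow \Pic^1(F),\qquad m\mapsto \Phi(m),
$$
is a $G$-equivariant isomorphism.
\end{prop}

\begin{proof}
Let $\ell$ be general. The preimage $q^{-1}(\ell)$ consists of two irreducible curves: a fiber of $p$, and the curve of pairs $(m,m\cap \ell)$, which $p$ maps bijectively to $W_\ell$. Both meet $q^{-1}(X^\circ)$, so both have multiplicity one in $q^*\ell$. Thus $\Phi(\ell)=\cO_F(W_\ell)$. The first assertion follows, since $c_1(\Phi(z))$ depends only on the homology class of the cycle $z$.

Suppose that $\phi(\ell)=\phi(\ell')$ for distinct general lines. Then $W_\ell=W_{\ell'}$ by ($*$). Choose $x\in \ell\cap X^\circ$ not on $\ell'$. The three other lines through $x$ all meet $\ell'$, so they lie in the plane spanned by $x$ and $\ell'$. A quadric containing three lines of a plane contains the plane. Hence this plane lies in $X$, which is impossible because only four lines of $X$ pass through $x$.

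So $\phi$ is a generically injective morphism of abelian surfaces. Up to translation it is an isogeny of degree one, that is, an isomorphism.
\end{proof}

\subsection{Theta curves}

We identify the (co)homology of each $\Pic^n(F)$ with that of $\Pic^0(F)$ by translation; the choice of translation does not matter. Set
$$
\omega=\phi_*[W_\ell]\in \rH_2(\Pic^0(F)).
$$
A \emph{theta curve} in $\Pic^n(F)$ is an effective one-cycle of class $\omega$. By ($*$) and Proposition~\ref{prop:incidence}, theta curves are reduced and irreducible.

\begin{prop}
\label{prop:odd}
Suppose that, for some odd $n$, the surface $\Pic^n(F)$ contains a $G$-fixed point or a $G$-invariant theta curve. Then $X$ contains a $G$-invariant line.
\end{prop}

\begin{proof}
The point $\Phi(h^2)\in \Pic^4(F)$ is fixed by $G$. Writing $n=4a\pm1$, we get an equivariant isomorphism
$$
\Pic^n(F)\longrightarrow \Pic^1(F),\qquad D\mapsto \pm\bigl(D-a\,\Phi(h^2)\bigr).
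$$
It preserves theta curves, since $-1$ acts trivially on $\rH_2=\wedge^2\rH_1$. Applying $\phi^{-1}$, we find on $F$ either a fixed point, as desired, or an invariant divisor $W$ of class $\theta$. In the latter case $\cO_F(W)\in\Pic^1(F)$ is fixed, so $\phi^{-1}(\cO_F(W))$ is an invariant line.
\end{proof}

\section{Centers of a rational parametrization}
\label{sect:centers}

Fix a diagram
\begin{equation}
\label{eqn:tower}
X\stackrel{f}{\longleftarrow} Y=Y_r\longrightarrow\cdots\longrightarrow Y_1\longrightarrow Y_0=\bP^3,
\end{equation}
where $f$ is a birational morphism and $Y_j$ is the blowup of $Y_{j-1}$ along a smooth, possibly disconnected, center $Z_j$ of dimension at most one. Let $E_j\to Z_j$ be the exceptional divisor. To treat $\bP^3$ on the same footing, let $Z_0$ be a point and $E_0=\bP^3$. Put
$$
Z=Z_0\sqcup Z_1\sqcup\cdots\sqcup Z_r,
$$
and let $\Gamma\subset Z$ be the union of the one-dimensional components.

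\subsection{Blowup formulas}

For $z\in Z_j$, the fiber of $E_j$ over $z$ is a projective space. Take the class in $\CH_1(Y_j)$ of a line in this fiber, and let $e_z\in \CH_1(Y)$ be its pullback. For $z\in\Gamma$, these classes are the fibers of a correspondence $\cE\in \CH^2(\Gamma\times Y)$, obtained by pulling back the $E_j\subset Z_j\times Y_j$. It induces a map
$$
\cE^*:\rH^3(Y)\longrightarrow \rH^1(\Gamma).
$$
The formula for the cohomology of a blowup \cite[Th.~7.31]{VoisinBook} gives:
\begin{itemize}
\item[(B1)] The classes $[e_z]$, one for each connected component of $Z$, form a basis of $\rH_2(Y)=\rH^4(Y)$.
\item[(B2)] For $\alpha,\alpha'\in \rH^3(Y)$ we have $\int_Y\alpha\cup\alpha'=-\int_\Gamma \cE^*\alpha\cup \cE^*\alpha'$.
\end{itemize}

We recall how (B2) follows. Blowing up a point does not change $\rH^3$ or its pairing. Let $\sigma:V'\to V$ be the blowup of a threefold along a smooth curve $C$, with exceptional divisor $\iota:E\hookrightarrow V'$ and ruling $\pi:E\to C$. As $E$ has degree $-1$ on the fibers of $\pi$, each $\alpha\in\rH^3(V')$ decomposes as
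$$
\alpha=\sigma^*\sigma_*\alpha-\iota_*\pi^*u,\qquad u=\pi_*\iota^*\alpha\in\rH^1(C).
$$
In a product of two such classes the mixed terms vanish, because $\rH^3(C)=0$. This leaves
$$
\int_{V'}\alpha\cup\alpha'=\int_V\sigma_*\alpha\cup\sigma_*\alpha'-\int_C u\cup u'.
$$
Now descend the tower and use $\rH^3(\bP^3)=0$.

\subsection{The image of the centers}

Define a morphism
$$
b:Z\longrightarrow \bigsqcup_{n\in\bZ}\Pic^n(F),\qquad b(z)=\Phi(f_*e_z).
$$

\begin{prop}
\label{prop:class}
For every diagram \eqref{eqn:tower} we have $b_*[\Gamma]=\omega$ in $\rH_2(\Pic^0(F))$.
\end{prop}

\begin{proof}
We first show that $b_*[\Gamma]$ does not depend on the diagram. Let $\cP$ be a Poincar\'e bundle on $\Pic(F)\times F$. The mixed K\"unneth component of $c_1(\cP)$ puts $\rH^1(\Pic^0(F))$ and $\rH^1(F)$ in duality \cite[\S 2.5]{BL}. Hence
$$
\rH^3(F)\longrightarrow \rH^1(\Pic^0(F)),\qquad
w\mapsto \widehat w=\pr_{1*}\bigl(c_1(\cP)\cup \pr_2^*w\bigr),
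$$
is an isomorphism. Line bundles pulled back from either factor contribute nothing to this formula. Up to such bundles, the pullback of $\cP$ to $\Gamma\times F$ under $b\times 1$ is the composite of the correspondences $\cE$, $f_*$, and $p_*q^*$, by the definition of $b$. Thus
$$
b^*\widehat w=\cE^*f^*(q_*p^*w).
$$
Since $f$ has degree one, (B2) gives, for all $v,w\in\rH^3(F)$,
$$
\int_\Gamma b^*(\widehat v\cup\widehat w)
=-\int_Y f^*(q_*p^*v\cup q_*p^*w)
=-\int_X q_*p^*v\cup q_*p^*w.
$$
The right side involves only $X$, and the products $\widehat v\cup\widehat w$ generate $\rH^2(\Pic^0(F))$. As $\rH_2(\Pic^0(F))$ is torsion-free, this proves the independence.

We may therefore compute with the diagram $X\leftarrow \Bl_\ell(X)\to\bP^3$ of (L3), for $\ell$ general. Here $\Gamma=B_\ell\simeq W_\ell$, and $f_*e_z$ is the line corresponding to $z\in\Gamma$. So $b|_\Gamma$ is the restriction of $\phi$ to $W_\ell$, and $b_*[\Gamma]=\omega$.
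\end{proof}

\begin{coro}
\label{coro:unique}
There is exactly one connected component $C$ of $Z$ on which $b$ is nonconstant, and $b(C)$ is a theta curve.
\end{coro}

\begin{proof}
Each component on which $b$ is nonconstant pushes forward to a nonzero effective one-cycle. Translate these cycles into $\Pic^0(F)$ and add them. By Proposition~\ref{prop:class} the sum is a theta curve, hence reduced and irreducible. So there is exactly one summand, and it has multiplicity one.
\end{proof}

\section{Application to group actions}
\label{sect:application}

\begin{theo}[Hassett--Tschinkel]
\label{thm:main}
Let $k$ be algebraically closed of characteristic zero, and let a finite group $G$ act on a smooth complete intersection of two quadrics $X\subset\bP^5_k$. The following are equivalent:
\begin{enumerate}
\item $X$ is $G$-equivariantly birational to $\bP^3$, with $G$ acting through some homomorphism $G\to\PGL_4(k)$;
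\item $X$ contains a $G$-invariant line.
\end{enumerate}
\end{theo}

\begin{proof}
If $\ell\subset X$ is invariant, then $G$ acts on the $\bP^3$ of planes containing $\ell$, and projection from $\ell$ is equivariant and birational.

Assume (1). All the data descend to an algebraically closed subfield $k_0\subset k$ of finite transcendence degree over $\bQ$, which we embed in $\bC$. The fixed locus $F^G$ has a $k_0$-point as soon as it has a complex point. So we may take $k=\bC$.

An equivariant rational map to a projective $G$-variety becomes a morphism after a sequence of blowups with smooth $G$-invariant centers \cite{RY}. Applied to $\bP^3\dashrightarrow X$, this gives a $G$-equivariant diagram \eqref{eqn:tower}. Then $G$ acts on $Z$ and $g_*e_z=e_{gz}$, so $b$ is equivariant. The component $C$ of Corollary~\ref{coro:unique} is unique, hence $G$-invariant.

For each $G$-orbit $O$ of connected components of $Z$, let $e_O\in\rH_2(Y)$ be the sum of the corresponding basis elements in (B1), and put $n_O=\deg(f_*e_O)$. Since $G$ permutes that basis, the $e_O$ generate $\rH_2(Y)^G$. The class $\lambda\in\rH_2(X)=\rH^4(X)$ of a line is invariant, so $f^*\lambda=\sum_O d_Oe_O$ for some integers $d_O$. Taking degrees in $f_*f^*\lambda=\lambda$ gives
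$$
\sum_O d_On_O=1.
$$
Choose an orbit $O$ with $n_O$ odd. There are two cases:
\begin{itemize}
\item If $O=\{C\}$, then $b(C)$ is a $G$-invariant theta curve in $\Pic^{n_O}(F)$.
\item Otherwise, $b$ maps each component $T\in O$ to a point, and the sum $\sum_{T\in O}b(T)$ is a $G$-fixed point of $\Pic^{n_O}(F)$.
\end{itemize}
In either case, Proposition~\ref{prop:odd} yields a $G$-invariant line.
\end{proof}

\begin{rema}
The same argument recovers, in characteristic zero, the theorem of \cite{HTcycle,BW} on which the original proof depends: if $X$ is defined and rational over a field $K$, then it contains a line over $K$. One reduces to $K\subset\bC$, takes \eqref{eqn:tower} over $K$, and extends scalars to $\bar K$. The Galois group replaces $G$. One-cycles on $Y_{\bar K}$ modulo numerical equivalence, which have the same basis (B1), replace $\rH_2(Y)$.
\end{rema}

\begin{thebibliography}{GLLM15}

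\bibitem[BL04]{BL}
C.~Birkenhake and H.~Lange.
\newblock {\em Complex abelian varieties}.
\newblock Springer-Verlag, Berlin, second edition, 2004.

\bibitem[BW23]{BW}
O.~Benoist and O.~Wittenberg.
\newblock Intermediate Jacobians and rationality over arbitrary fields.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 56, 2023.
\newblock \texttt{arXiv:1909.12668}.

\bibitem[CG72]{CG}
C.~H. Clemens and P.~A. Griffiths.
\newblock The intermediate Jacobian of the cubic threefold.
\newblock {\em Ann. of Math. (2)}, 95:281--356, 1972.

\bibitem[CTT24]{CTT}
T.~Ciurca, S.~Tanimoto, and Yu.~Tschinkel.
\newblock Intermediate Jacobians and linearizability, 2024.
\newblock \texttt{arXiv:2403.06047}.

\bibitem[GH78]{GH}
P.~Griffiths and J.~Harris.
\newblock {\em Principles of algebraic geometry}.
\newblock Wiley-Interscience, New York, 1978.

\bibitem[GLLM15]{GLLM}
F.~Grunewald, M.~Larsen, A.~Lubotzky, and J.~Malestein.
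\newblock Arithmetic quotients of the mapping class group.
\newblock {\em Geom. Funct. Anal.}, 25(5):1493--1542, 2015.

\bibitem[HT21a]{HTcycle}
B.~Hassett and Yu.~Tschinkel.
\newblock Cycle class maps and birational invariants.
\newblock {\em Comm. Pure Appl. Math.}, 74(12):2675--2698, 2021.

\bibitem[HT21b]{HTquad}
B.~Hassett and Yu.~Tschinkel.
\newblock Rationality of complete intersections of two quadrics over nonclosed fields.
\newblock {\em Enseign. Math.}, 67(1-2):1--44, 2021.
\newblock With an appendix by J.-L. Colliot-Th\'el\`ene.

\bibitem[HT22]{HTodd}
B.~Hassett and Yu.~Tschinkel.
\newblock Equivariant geometry of odd-dimensional complete intersections of two quadrics.
\newblock {\em Pure Appl. Math. Q.}, 18(4), 2022.
\newblock \texttt{arXiv:2107.14319}.

\bibitem[Mat59]{Matsusaka}
T.~Matsusaka.
\newblock On a characterization of a Jacobian variety.
\newblock {\em Mem. Coll. Sci. Univ. Kyoto Ser. A Math.}, 32:1--19, 1959.

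\bibitem[Rei72]{Reid}
M.~Reid.
\newblock {\em The complete intersection of two or more quadrics}.
\newblock PhD thesis, Trinity College, Cambridge, 1972.

\bibitem[RY02]{RY}
Z.~Reichstein and B.~Youssin.
\newblock Equivariant resolution of points of indeterminacy.
\newblock {\em Proc. Amer. Math. Soc.}, 130(8):2183--2187, 2002.

\bibitem[Sca26]{Scavia}
F.~Scavia.
\newblock Equivariant intermediate Jacobians and intersections of two quadrics, 2026.
\newblock \texttt{arXiv:2605.03890}.

\bibitem[Voi02]{VoisinBook}
C.~Voisin.
\newblock {\em Hodge theory and complex algebraic geometry, I}.
\newblock Cambridge University Press, Cambridge, 2002.

\bibitem[Voi17]{VoisinCH}
C.~Voisin.
\newblock On the universal $\mathrm{CH}_0$ group of cubic hypersurfaces.
\newblock {\em J. Eur. Math. Soc.}, 19(6):1619--1653, 2017.

\bibitem[Wan18]{Wang}
X.~Wang.
\newblock Maximal linear spaces contained in the base loci of pencils of quadrics.
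\newblock {\em Algebr. Geom.}, 5(3):359--397, 2018.

\end{thebibliography}

\end{document}
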